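# Scaling and Stability in Replica Symmetry Breaking space: Proof that the SK order function has no thermal corrections through order $T^4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the zero-temperature order function $q^*(a)$, $a=x/T$, of the SK spin glass describes the Parisi solution at positive temperature to high accuracy. At fixed overlap below 1, the rescaled Parisi distribution function and all its derivatives differ from their $T=0$ limits by $O(T^{9/2})$. Parisi–Toulouse scaling therefore has no corrections of order $T$, $T^2$, $T^3$ or $T^4$. The exponent comes from a spectral gap at Pankov's fixed point, which we bound analytically. No numerical input is used.

---

Half a century after the Sherrington–Kirkpatrick (SK) model [1] was introduced, the low-temperature structure of Parisi's replica symmetry breaking (RSB) solution [2] is still being worked out. Parisi, Toulouse and Vannimenus [3] proposed that, below its plateau, the order function depends on $x$ and $T$ only through $a=x/T$. This "PaT" scaling is not exact [4]. Oppermann and Sherrington [5] relied on it as $T\to0$. Extrapolating from five RSB steps, they found evidence for a non-trivial limit $q^*(a)$ and conjectured an error-function form for it. Pankov [6] found the self-similar regime at large $a$. Schmidt and Oppermann [7] computed $q^*$ with 200 steps and, assuming a Taylor expansion in $T$, inferred a correction $-0.22\,T^2$ to PaT scaling at large $a$.

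The existence of the limit is now a theorem [8]. So is full RSB, both at positive temperature [9] and at $T=0$ [10,11]. To our knowledge no rate of convergence has been proved. Here we obtain one, and it is much faster than the expansion of Ref. [7] suggests.

We work with the zero-field model $\mathcal H=\sum_{i<j}J_{ij}\sigma_i\sigma_j$, with independent centred Gaussian couplings of variance $1/N$. Let $\mu_T$ be its Parisi measure and put $\gamma_T(t)=\mu_T([0,t])/T$. Thus $a=\gamma_T(t)$ is the inverse of the order function $t=q(a,T)$. With $\tau=1-t$, a dot for the $t$-derivative and a prime for the derivative in the field $y$, Parisi's equations are

$$\dot\Phi=-\tfrac12(\Phi''+\gamma u^2),\qquad \dot p=\tfrac12p''-\gamma(up)',\qquad u=\Phi'. \tag{1}$$

Here $\Phi(1,y)=T\log2\cosh(y/T)$, or $|y|$ at $T=0$, and $p$ is the density of the diffusion $dY=\gamma u\,dt+dW$, $Y_0=0$. We use the abbreviations

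$$\begin{gathered}C=u',\qquad z=-\frac{C'}{2C},\qquad k=z'-\gamma C,\qquad j=2z-\gamma u,\\ \ell=\frac{p'}p,\qquad b=\gamma u-\ell,\qquad \Pi=Cp,\qquad Z=-\frac{\Pi'}{\Pi}=j+b .\end{gathered} \tag{2}$$

Besides standard parabolic theory, we take three facts from the literature.

* (I) For $0<T<1$ the support of $\mu_T$ is an interval $[0,q_T]$. On $[0,q_T)$ the function $\gamma_T$ is smooth, $\gamma_T(0)=0$, and $\int u^2p\,dy=t$ [9, Theorem 1.1 and the optimality conditions].
* (II) For $0<T<1$ and $t>0$, one has $k\ge0$ and $b'\ge0$ [9, inequalities (S1) and (S4)].
* (III) As $T\to0$, $\gamma_T$ converges on $[0,1)$ to the unique minimizer $\gamma_0$ of the ground-state functional [8]. This function is smooth and strictly increasing, and the solutions of (1) converge for $t<1$ [10]. Its inverse is $q^*$.

**Theorem.** *There is a constant $\alpha>9/2$ such that, for every integer $n\ge0$, every $\epsilon>0$ and all small $T$,*

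$$\big|\gamma_T^{(n)}(t)-\gamma_0^{(n)}(t)\big|\le A_{n,\epsilon}\,\frac{T^{\alpha-\epsilon}}{(1-t)^{\,n+(\alpha+1)/2}},\qquad 0\le t\le1-8T^2. \tag{3}$$

*One may take $\alpha=\Lambda+\frac12$, with $\Lambda$ defined in (15).*

In particular, for fixed $q<1$ and $a_0<\infty$, the overlap density and the order function satisfy

$$P_T(q)=T\dot\gamma_0(q)+O(T^{11/2}),\qquad \int_0^{a_0}|q(a,T)-q^*(a)|\,da=O(T^{9/2}). \tag{4}$$

The second formula holds because both forms of the error measure the area between the same two graphs. Pointwise, $q(a,T)=q^*(a)+O(T^{9/2})$ wherever $\dot\gamma_0(q^*(a))>0$. This covers almost every $a$ by Sard's theorem, and all large $a$ by Lemma 2. The deviation described in Ref. [7] thus belongs to the layer $a\sim1/T$ and does not persist at fixed $a$.

The proof compares the solutions at temperatures $T$ and $0$ through a monotone energy, a version of the Lasry–Lions uniqueness argument [12]. We show that this energy decays as a power away from the layer $\tau\sim T^2$, as in Saint-Venant's principle [13]. The power is determined at Pankov's fixed point, which we reach by a Lyapunov argument in the manner of Giga and Kohn [14]. The use of the magnetization as a coordinate follows Ref. [9]; see also [15].

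We begin with some identities. Differentiating the last relation in (I) once and twice gives

$$\int C\Pi\,dy=1,\qquad\int(2z^2-\gamma C)\,C\Pi\,dy=0. \tag{5}$$

From (1), $\dot\Pi=[(z+\frac12\ell-\gamma u)\Pi]'-\gamma C\Pi$. Hence

$$\frac d{dt}\int\phi\,\Pi\,dy=\int(\dot\phi-\mathcal A\phi-\gamma C\phi)\,\Pi\,dy,\qquad \mathcal A=\tfrac12\partial_y^2-b\,\partial_y. \tag{6}$$

In particular $\chi=\int\Pi\,dy$ obeys $\dot\chi=-\gamma$.

The magnetization $M_t=u(t,Y_t)$ is a martingale with $dM=C\,dW$ and density $\rho=p/C$. In the coordinate $m=u(t,y)\in(-1,1)$, with $\partial_t$ always taken at fixed $m$,

$$\partial_tC=kC,\qquad k=-C(\tfrac12C_{mm}+\gamma),\qquad\partial_t\rho=\tfrac12\Pi_{mm},\qquad \Pi=C^2\rho. \tag{7}$$

Define $U$ by $U_{mm}=-\rho$ and $U(t,\pm1)=0$. Then

$$\partial_tU=-\tfrac12\Pi=\tfrac12C^2U_{mm},\qquad\int U\,dm=\frac\tau2,\qquad 0\le U\le\tfrac12\min(\tau,1-|m|). \tag{8}$$

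Finally, if $\partial_t\Delta=\frac12C^2\Delta_{mm}+\Pi h$, then (7) shows that $f=\Delta/\Pi$ satisfies

$$\dot f=\mathcal Af-2kf+h. \tag{9}$$

These relations are invariant under the rescaling

$$(\tau,\;y,\;T,\;\gamma,\;C,\;p)\to(\tau/\tau_*,\;y/\sqrt{\tau_*},\;T/\sqrt{\tau_*},\;\gamma\sqrt{\tau_*},\;C\sqrt{\tau_*},\;p/\sqrt{\tau_*}).$$

Our first task is to obtain bounds with the same invariance. The symbols $\lesssim$ and $\asymp$ hide constants independent of $T$ and $t$. Put $C_0=C(t,0)$ and $\Gamma=\log[2/(1-|m|)]$.

**Lemma 1.** *One has $1-q_T\le4T^2$. For $T\ge0$, $t>0$, $\tau\ge8T^2$ and $y\ge0$:*

* *(a) $1\le C_0\chi\le2$, $\ \gamma\le C_0\le2/\sqrt\tau$, $\ \chi\le4\sqrt\tau$, and $C_0(1-m)\le C\le C_0$.*
* *(b) $0\le z'\le7/\tau$, $\ -y/t\le\ell\le\gamma u$, and $j\ge T^{-1}\tanh(y/L)$, where $L=\tau/T+T+T\log(1+\tau/T^2)$. At $T=0$ the last bound reads $j\ge y/\tau$.*
* *(c) $p\ge\frac14\sqrt\tau\,e^{-y^2/2t}$. If $\tau,y^2\le\frac14$, then $p\lesssim\sqrt\tau+y$.*
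* *(d) $C\lesssim\tau^{-1/2}(1-m)\Gamma^{1/2}$. If $\Gamma T^2/\tau$ is small enough, the reverse bound also holds and $\Gamma\asymp1+y^2/\tau$.*
* *(e) $|\gamma^{(n)}|\lesssim\tau^{-n-1/2}$ for each $n$.*

*Proof.* By (III) it suffices to treat $T>0$.

(a) Let $t<q_T$. Since $(uj+C)'=2ku\ge0$, we have $uZ\ge uj\ge C_0-C$. Also $\int uZ\Pi\,dy=\int C\Pi\,dy=1$, so $C_0\chi\le2$.

By (7) and (II), $C+\gamma m^2$ is concave in $m$, and $C$ vanishes at $\pm1$. This gives $\gamma\le C_0$ and $C_0(1-|m|)\le C\le C_0$. Hence $C_0\chi\ge1$ and $\chi\ge C_0\tau/2$, so $C_0\le2/\sqrt\tau$.

On $[q_T,1]$ one has $C_0=\gamma=1/T$. Thus $1-q_T\le4T^2$, and $\gamma,C\le2/\sqrt\tau$ for all $t<1$. Finally $\chi=\int_t^1\gamma\le4\sqrt\tau$.

(b) Each $y$-derivative of $C$ is bounded by a $T$-dependent multiple of $C$: this is true at $t=1$ and propagates by the Feynman–Kac formula. So the maximum principle applies to the equations

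$$\begin{aligned}-\dot z&=\tfrac12z''-jz'+2\gamma Cz,\\ -(z')^{\textstyle\cdot}&=\tfrac12z'''-jz''-2z'^2+3\gamma Cz'-4\gamma Cz^2,\\ -(j)^{\textstyle\cdot}&=\tfrac12j''-jj'+2\gamma Cz+\dot\gamma u,\end{aligned} \tag{10}$$

which follow from (1). As $\gamma C\le4/\tau$, the function $7/\tau$ is a supersolution of the second equation. As $dL/d\tau\ge1/T+1/L$, the function $T^{-1}\tanh(y/L)$ is a subsolution of the third on $y\ge0$, with the correct value at $\tau=0$. The atom at $q_T$ only increases $j$ in backward time.

The bounds $z'\ge0$ and $\ell\le\gamma u$ follow from (II). For the remaining one, put $\lambda=\ell+y/t$. The function $pe^{-\gamma\Phi}$ solves the heat equation with killing rate $\dot\gamma\Phi$, and its Feynman–Kac formula gives $|\lambda|\le2\gamma(t)$, which vanishes as $t\to0$. Moreover

$$\dot\lambda=\mathcal A\lambda-(\gamma C+1/t)\lambda+\gamma(u+Cy)/t+2\gamma zC .$$

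The source is nonnegative for $y\ge0$, so $\lambda\ge0$ there.

(c) Since $\Pi\le C_0\,p(t,0)$, (5) gives $p(t,0)\ge\sqrt\tau/4$, and (b) gives the lower bound. For $\tau\le\frac12$, the bounds $C\ge C_0e^{-7y^2/\tau}$ and $\chi\le4\sqrt\tau$ give $p(t,0)\lesssim\sqrt\tau$.

Put $r=\max(y,\sqrt\tau)$ and $t'=1-2r^2$. Then $p(t',y')\lesssim re^{2|y'|/r}$. After time $t'$ the drift moves $Y$ by at most $6r$, and the noise has variance at most $2r^2$. Therefore $\Pr(r\le Y_t\le2r)\lesssim r^2$. With $\ell\ge-y/t$ this yields $p(t,y)\lesssim r$.

(d) Rescale to $\tau=1$. We have $C=\int_m^12z\,dm\ge2z(1-m)$, while $z'\le7$ gives $C\le C_0e^{-z^2/7}$. Hence $z^2\lesssim\Gamma$, which proves the upper bound. Next, $C\ge C_0e^{-7y^2}$ gives $\Gamma\lesssim1+y^2$. By (b), $z\gtrsim\min(y,1/T)$. If $\Gamma T^2$ is small, this forces $y\lesssim z\lesssim\Gamma^{1/2}$, and then $C\gtrsim(1-m)(1+y)$.

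(e) Rescale again. Interior estimates for (10) on boxes of width $1/(1+y)$ show that all $y$-derivatives of $z$ grow at most polynomially, uniformly in $T$ and $t$. The same holds for $\ell$ when $t\ge\frac12$. Since $Z\ge j$, the density $\Pi$ has uniform exponential tails.

By (5), $\gamma=\int C'^2p\,dy\big/2\int C^3p\,dy$, and the last integral is at least $1/\chi$. By Itô's formula, the $t$-derivative of the $p$-average of a polynomial in $C,C',\dots$ without constant term is again such an average, with coefficients affine in $\gamma$. Induction on $n$ finishes the proof. ∎

We next identify the fixed point of the rescaling. Its form is due to Pankov [6].

**Lemma 2.** *Let $\tau_*\to0$ and $T^2/\tau_*\to0$, with $T=0$ allowed. The rescaled solutions converge, locally uniformly with all derivatives, to a single self-similar solution. For it, $\gamma=c/\sqrt\tau$, $\ k=1/(2\tau)$ and $U=\tau\Pi/2$.*

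*Proof.* By Lemma 1, subsequential limits exist on $0<\tau<\infty$ and form a compact set invariant under rescaling. They satisfy (5)–(7), the two identities in (8), and the rescaled bounds of Lemma 1. In addition $\ell\ge0$ and $Z\ge j\ge y/\tau$ for $y\ge0$.

For such a limit put

$$w=\frac{2U}{\tau\Pi},\qquad v=\log w,\qquad \psi=w-1-v\ge0 .$$

Since $p$ increases on $y\ge0$,

$$U=\int_y^\infty C(y')\int_0^{y'}p\;\,dy'\le\int_y^\infty y'\,\Pi\,dy'\le\tau\Pi .$$

So $w\le2$. By (8), $\int wC\Pi\,dy=1$. Also $|U'/U|\le C/(1-|u|)$, so $v$ and its derivatives grow polynomially. This justifies the integrations by parts below.

Let $S=\int v\Pi\,dy$, $\ B=\int z'\Pi\,dy$ and $G=\int U\,dy$. By (9), $\dot v=\mathcal Av+\frac12v'^2-2k+1/\tau$. Together with (5)–(8) and (10) this gives

$$\dot S=\int\Big(\tfrac12v'^2-2k+\frac1\tau+\gamma C\psi\Big)\Pi\,dy,\qquad\dot B=2\int k^2\Pi\,dy,\qquad\dot G=-\chi+\tfrac12\gamma\tau .$$

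Define the scale-invariant quantity

$$\mathcal L=\tau^{-1/2}(S-\chi)+\tfrac43\tau^{1/2}B-\tfrac23\tau^{-3/2}G. \tag{11}$$

Using $B=\gamma+\int k\Pi\,dy$ and $\int\psi\Pi\,dy=2G/\tau-\chi-S$, we obtain

$$\tau^{3/2}\dot{\mathcal L}=\int\Big[\tfrac83(\tau k-\tfrac12)^2+\tfrac\tau2v'^2+\tau\gamma C\psi-\tfrac12\psi\Big]\Pi\,dy. \tag{12}$$

We show that the second term dominates the last. Consider the probability measures $\nu=\Pi\,dy/\chi$ and $\nu_1=C\Pi\,dy$. Since $C\chi\le2$, we can write $\nu=\frac12(\nu_1+\nu_2)$ with $\nu_2$ a probability measure. Put

$$d=E_{\nu_1}\psi=-E_{\nu_1}v,\qquad \theta=\int_0^1(1-s)2^s\,ds=\frac{1-\log2}{\log^22}<0.64 .$$

Taylor's formula about $v=-d$, with $v\le\log2$, gives

$$e^v\le e^{-d}(1+v+d)+(v+d)^2\int_0^1(1-s)2^se^{-d(1-s)}\,ds .$$

By Chebyshev's integral inequality the integral is at most $\theta(1-e^{-d})/d$. Averaging over $\nu_1$ gives $d\le\theta\,\mathrm{Var}_{\nu_1}v$.

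We also have $\psi\le d+\theta(v+d)^2$. Indeed, $\psi\le\theta v^2$ for $0\le v\le\log2$, and $\psi\le d$ for $-d\le v\le0$. For $v\le-d$, the slope of $\psi$ in $v$ is at least $-1$, so $\psi\le d+\frac12(v+d)^2$. Consequently

$$E_\nu\psi\le\theta\,\mathrm{Var}_{\nu_1}v+\tfrac\theta2E_{\nu_2}(v+d)^2\le2\theta\,\mathrm{Var}_\nu v. \tag{13}$$

If $\phi$ is a nonconstant even eigenfunction of $-\partial_y^2+Z\partial_y$, then $\phi'\sqrt\Pi$ is an odd eigenfunction of $-\partial_y^2+\frac14Z^2+\frac12Z'$ with the same eigenvalue. Here $Z'=2k+\gamma C+b'\ge0$ and $|Z|\ge|y|/\tau$. Comparison with the harmonic oscillator shows that the eigenvalue is at least $3/(2\tau)$. Hence $E_\nu\psi\le\frac43\theta\,\tau E_\nu v'^2$, and $\frac43\theta<1$.

It follows that $\dot{\mathcal L}\ge0$, with equality only if $k=1/(2\tau)$ and $w=1$. If $\mathcal L$ is constant, (7) and (8) show that $\sqrt\tau\,C$, $\Pi$ and $c=\sqrt\tau\,\gamma$ are independent of $t$ at fixed $m$. At $\tau=1$,

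$$-C_{mm}=2c+\frac1C,\qquad-C^2\Pi_{mm}=2\Pi,\qquad\int\Pi\,dm=1, \tag{14}$$

and $C$ and $\Pi$ vanish at $\pm1$.

There is at most one such limit. Given two, with $\hat c\ge c$, the maximum principle gives $\hat C\ge C$. Their Wronskian vanishes at $\pm1$, because $\Pi\le(1-|m|)^{1-o(1)}$ and $|\Pi_m|=|Z|p\le(1-|m|)^{-o(1)}$. Thus $\int\Pi\hat\Pi\,(C^{-2}-\hat C^{-2})\,dm=0$, and the two solutions coincide.

Finally, $\mathcal L$ is bounded, continuous on the compact set of limits, and monotone along each of them. Rescaling a given limit towards $\tau=0$ or towards $\tau=\infty$ therefore produces solutions with constant $\mathcal L$. Both are the solution (14). So $\mathcal L$ has the same value at both ends, and was constant to begin with. ∎

We now come to the spectral gap which fixes the exponent. At the fixed point, with $\tau=1$, define

$$\Lambda=\inf\left\{\frac{\int[f'^2+(2+cC)f^2]\,\Pi\,dy}{\int f^2\,\Pi\,dy}\;:\;f\text{ even},\ \int fC\Pi\,dy=0\right\}. \tag{15}$$

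**Lemma 3.** $\Lambda\ge2+\frac{340}{169}>4$.

*Proof.* Take $y\ge0$ and put $g=cC$, $\ \omega=b'$, $\ \delta=g+\omega$ and $P=\int_0^yp$. Then $z=y/2+cu$, $\ Z'=1+\delta$ and $\ell'=g-\omega$. The relation $\Pi=2U$ gives $Zp=2P$, and hence $Z\ell=1-\delta$. So $0\le\delta\le1$. Differentiating this relation gives

$$\delta'=Z\delta-\frac{1-\delta^2}Z-2gZ,\qquad\omega''-(y+2b)\omega'-2\omega(1+\omega)+g=0. \tag{16}$$

First we claim that

$$\delta\ge\frac1{2+Z^2}. \tag{17}$$

For $D=1-\delta(2+Z^2)$, the first equation in (16) gives

$$D'\ge ZD+\Big\{\frac{(2+Z^2)(1-\delta^2)}Z-Z-2\delta(1+\delta)Z\Big\}.$$

The braces decrease in $\delta$ and equal $(Z^2+6)/[Z(2+Z^2)^2]>0$ at $\delta=1/(2+Z^2)$. A positive value of $D$ would therefore grow without bound, contradicting $D\le1$.

Second, with $s=g/g(0)$, we claim that $\omega\ge\frac14g(0)\sqrt s$. By (17) and the Gaussian decay of $s$, the ratio $\omega/\sqrt s$ tends to infinity and attains its minimum. The minimum is positive, since (16) gives $\omega''<0$ at a zero of $\omega\ge0$. At the minimum point, $\omega'=-z\omega$ and $\omega''\ge(z^2-\frac12-g)\omega$. Thus (16) gives

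$$z^2+zy+g/\omega\le\tfrac52+g+2\omega .$$

Now $\log(1/s)=2\int_0^yz$ and $z'\ge\frac12$, so both $z^2$ and $zy$ are at least $\frac12\log(1/s)$. If the claim failed, then $g(0)\le1$ would give

$$\log(1/s)+\tfrac72\sqrt s-s-\tfrac52<0 .$$

This is impossible, since the left side decreases in $s$ and vanishes at $s=1$.

Hence $\omega\ge g/4$ and $1\ge\delta\ge\frac54g$. So $\ell'\le\frac34g$ and $Z'\ge\frac52g$, and

$$\ell\le\tfrac3{10}Z,\qquad\text{that is,}\qquad\ell\le\tfrac6{13}z. \tag{18}$$

Derivatives of even eigenfunctions of $-\partial_y^2+Z\partial_y$ are Dirichlet eigenfunctions of $-\partial_y^2+Z\partial_y+Z'$ on the half-line. On the positive function $P$ this operator gives

$$-P''+ZP'+Z'P=\Big[4-\frac\ell Z(2+Z^2)\Big]P .$$

By (17) and (18),

$$\frac\ell Z(2+Z^2)\le\min\Big\{\tfrac3{10}(2+Z^2),\;1+Z^{-2}\Big\}\le\tfrac{18}{13},$$

as one sees by splitting at $Z^2=13/5$. Therefore $E_\nu f'^2\ge\frac{34}{13}\mathrm{Var}_\nu f$ for even $f$.

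It remains to control the mean of $f$. At the fixed point $\chi=2c$, so $\nu_1=2g\nu$. By (5), $X:=E_{\nu_1}g=2E_{\nu_1}z^2$. Integration by parts gives $E_{\nu_1}z'=E_{\nu_1}[z(4z-\ell)]$, that is,

$$X=\tfrac12+E_{\nu_1}[z\ell]\le\tfrac12+\tfrac3{13}X .$$

So $\mathrm{Var}_\nu(2g)=2X-1\le\frac3{10}$. The constraint in (15) gives $(E_\nu f)^2=\mathrm{Cov}_\nu(f,2g)^2\le\frac3{10}\mathrm{Var}_\nu f$. Thus $E_\nu f'^2\ge\frac{34}{13}\cdot\frac{10}{13}E_\nu f^2$. ∎

With these tools we can compare the two temperatures. From here on, plain symbols refer to $T=0$, tildes refer to $T>0$, and both are evaluated at the same $(t,m)$. We keep $\tau\ge8T^2$, and $y$ is the field of the $T=0$ solution. Put

$$\Delta=U-\tilde U,\qquad f=\Delta/\Pi,\qquad r=\tilde C/C,\qquad R=\tilde\rho/\rho,\qquad h=\tfrac12(r^2-1)R .$$

By (8), $\partial_t\Delta=\frac12C^2\Delta_{mm}+\Pi h$ and $\int fC\Pi\,dy=\int\Delta\,dm=0$. Lemma 1(d) gives $r\lesssim1$ everywhere.

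The energy and its derivative are

$$\mathcal E=\int\Big(\frac1C-\frac1{\tilde C}\Big)\Delta\,dm=\int(1-r^{-1})f\,\Pi\,dy,\qquad \dot{\mathcal E}=\mathcal D:=\tfrac12\int(r-1)^2(r^{-1}+R)\,\Pi\,dy. \tag{19}$$

To prove the second formula, let $\Psi(t,m)$ be the Legendre transform of $\Phi$ minus that of $\tilde\Phi$. It is bounded, and

$$\Psi_{mm}=\frac1C-\frac1{\tilde C},\qquad 2\,\partial_t\Psi=C-\tilde C+(\gamma-\tilde\gamma)m^2 .$$

Hence $\mathcal E=E\Psi(t,\tilde M_t)-E\Psi(t,M_t)$. By Itô's formula, the drifts of $\Psi$ along $\tilde M$ and along $M$ are, respectively,

$$\frac{(\tilde C-C)^2}{2C}+\tfrac12(\gamma-\tilde\gamma)m^2,\qquad-\frac{(\tilde C-C)^2}{2\tilde C}+\tfrac12(\gamma-\tilde\gamma)m^2 .$$

The $m^2$ terms cancel on averaging, because both martingales have second moment $t$. This proves (19).

Thus $\mathcal E$ increases from $\mathcal E(0)=0$. By (8) and Lemma 1(a),

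$$\mathcal E\lesssim\tau^{3/2}\log(2/\tau). \tag{20}$$

We pair $\mathcal E$ with $\mathcal I=\int f^2\Pi\,dy$. For $\tau\le\frac13$, both $f$ and $f'$ are bounded by a polynomial times $1/p$, and $\Pi/p^2=C/p$ has Gaussian decay. So (6) and (9) apply and give

$$\dot{\mathcal I}=-Q+2\int fh\,\Pi\,dy,\qquad Q=\int[f'^2+(4k+\gamma C)f^2]\,\Pi\,dy. \tag{21}$$

Fix $3<\kappa<\Lambda-1$. There is an $\eta>0$ such that, for all small $\tau$,

$$\tau Q\ge(\kappa+1)\mathcal I+2\kappa\mathcal K,\qquad\mathcal K=\eta\int\Big(1+\frac{y^2}\tau\Big)f^2\,\Pi\,dy. \tag{22}$$

To see this, expand $\int(f'-yf/2\tau)^2\Pi\,dy\ge0$ and use $yZ\ge y^2/\tau$. This gives

$$\tau Q\ge\int\Big(\frac{y^2}{4\tau}-\frac12\Big)f^2\,\Pi\,dy. \tag{23}$$

After rescaling, normalized functions with bounded $\tau Q$ are therefore tight and locally compact in $L^2$. Lemma 2 and lower semicontinuity then give $\tau Q\ge(\Lambda-o(1))\mathcal I$, uniformly under the constraint. Mixing this with a small multiple of (23) proves (22).

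Now fix a small $\epsilon>0$ and work in the window $T^{2-\epsilon}\le\tau\le T^\epsilon$. Call $|y|\le\sqrt\tau\log(1/T)$ the bulk and the rest the tail.

In the tail, $1-|m|\lesssim e^{-y^2/2\tau}$, $\ 1/p\lesssim\tau^{-1/2}e^{y^2/4\tau}$ and $|\Delta|\le1-|m|$. The tail contributions to $\mathcal E$ and $\mathcal I$ are thus smaller than any power of $T$. The same holds for

$$\int|fh|\,\Pi\,dy=\tfrac12\int|\Delta|\,|r^2-1|\,\frac{\tilde\rho}{p}\,dm,$$

since $\tilde\rho$ is a probability density. We omit these $O(T^\infty)$ errors from (24)–(27).

In the bulk, Lemma 1(c,d) gives $r\asymp1$ and $R\lesssim1+|y|/\sqrt\tau$. By Lemma 2, $r$ and $R$ tend to 1 uniformly when $y/\sqrt\tau$ is bounded. So for small $T$, both $h^2$ and $(1-r^{-1})^2$ are at most

$$\big[1+\eta(1+y^2/\tau)\big]\cdot\tfrac12(r-1)^2(r^{-1}+R).$$

Consequently, for fixed $0<\mu\le\kappa$,

$$2\max\Big\{\mathcal E,\int fh\,\Pi\,dy\Big\}\le\frac\tau\mu\mathcal D+\frac\mu\tau(\mathcal I+\mathcal K). \tag{24}$$

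With (21) and (22) this yields

$$\frac d{dt}\frac{\mathcal I}\tau\le\frac{\mathcal D}\mu-\frac{(\kappa-\mu)\mathcal I+\kappa\mathcal K}{\tau^2}. \tag{25}$$

Put $\mathcal J=\mathcal E-\kappa\mathcal I/(2\tau)$. Taking $\mu=\kappa$, first in (25) and then in (24), we find

$$\dot{\mathcal J}\ge\frac{\mathcal D}2+\frac{\kappa^2\mathcal K}{2\tau^2}\ge\frac\kappa\tau\,\mathcal J. \tag{26}$$

Thus $\tau^\kappa\mathcal J$ increases with $t$.

We must also show that $\mathcal J$ controls $\mathcal E$. Let $\mathcal I_0=\int\Delta^2C^{-2}dm$, which vanishes at $t=0$. By (7) and $k\ge0$,

$$\dot{\mathcal I}_0\le-\int\Delta_m^2\,dm+\int\Delta\,(r^2-1)\,\tilde\rho\,dm .$$

We have $\Delta^2\le(1-|m|)\int\Delta_m^2\,dm\le4C\int\Delta_m^2\,dm$, and $\int C(r-1)^2\tilde\rho\,dm\le2\mathcal D$. Since $r\lesssim1$, the Cauchy–Schwarz inequality gives $\dot{\mathcal I}_0\lesssim\mathcal D$. Hence $\mathcal I_0\lesssim\mathcal E$.

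At $\tau_0=T^\epsilon$, Lemma 1(c) now gives $\mathcal I\lesssim\tau_0^{-1/2}\mathcal E$. Integrate (25) from $\tau_0$ with $\mu=3\kappa/4$, and use that $\mathcal E$ increases. The result is

$$\frac{\mathcal I}\tau\le\Big[\frac4{3\kappa}+O\big((\tau/\tau_0)^{\kappa/4}\tau_0^{-3/2}\big)\Big]\mathcal E. \tag{27}$$

For $\tau\le\tau_0^4$ the last term in the bracket tends to zero, so $\mathcal J\ge\mathcal E/4$.

Apply (26) up to $\tau_1=T^{2-\epsilon}$, and use (20) there. For $\tau_1\le\tau\le T^{4\epsilon}$ this gives

$$\mathcal E\lesssim\tau^{-\kappa}\,\tau_1^{\kappa+3/2}\log(1/T).$$

Larger $\tau$ are covered by the monotonicity of $\mathcal E$, and smaller $\tau$ by (20). Since $\epsilon$ is arbitrary and $\kappa$ is arbitrarily close to $\Lambda-1$, we conclude that for every $\epsilon>0$,

$$\tau^{-3/2}\,\mathcal E(t)\lesssim T^{-\epsilon}\Big(\frac{T^2}\tau\Big)^{\alpha},\qquad\alpha=\Lambda+\tfrac12. \tag{28}$$

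It remains to convert (28) into a pointwise bound. For $\tau\le16T^2$, (3) already follows from Lemma 1(e), so assume $\tau>16T^2$. By (7),

$$\tilde\gamma-\gamma=\partial_t(\tilde C^{-1}-C^{-1})-\tfrac12(\tilde C-C)_{mm}. \tag{29}$$

For small $\varepsilon$, consider the box $t+\varepsilon\tau\le t'\le t+2\varepsilon\tau$, $\ |m|\le\sqrt\varepsilon$. There $t'\ge\varepsilon$ and $|y|\lesssim\sqrt{\varepsilon\tau}$, so Lemma 1 gives $\rho\gtrsim\tau$ and $C\asymp\tilde C\asymp\tau^{-1/2}$. By (19), the squared $L^2$ norm of $\tilde C-C$ on the box, in rescaled units, is $\lesssim\tau^{-3/2}\mathcal E(t+\tau/2)$.

Choose a smooth function supported in $[1,2]$, with integral one and with vanishing moments of orders $1,\dots,K-1$. Scale it to the time interval of the box, and multiply by a normalized bump in $m$. Test the $n$-th time derivative of (29) against this product, and move all derivatives on the right side onto the test function. Taylor's formula and Lemma 1(e) give

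$$\tau^{n+1/2}\,\big|\tilde\gamma^{(n)}(t)-\gamma^{(n)}(t)\big|\lesssim\varepsilon^K+\varepsilon^{-n-7/4}\,\big[\tau^{-3/2}\mathcal E(t+\tau/2)\big]^{1/2}.$$

Take $\varepsilon$ to be a small power of $T$, and then $K$ large. With (28) this proves (3), and Lemma 3 gives $\alpha>9/2$. ∎

In summary, the $T=0$ order function sought in Ref. [5] determines the Parisi solution at fixed overlap through order $T^4$. A thermal perturbation created at $1-q\sim T^2$ is damped by a power law on its way to smaller overlaps, at a rate controlled by the gap (15). We have not determined $q^*$ in closed form, and we do not claim that $\alpha$ is optimal. The exact leading correction to PaT scaling remains open.

---

[1] D. Sherrington and S. Kirkpatrick, Phys. Rev. Lett. **35**, 1792 (1975).

[2] G. Parisi, Phys. Rev. Lett. **43**, 1754 (1979); M. Talagrand, Ann. Math. **163**, 221 (2006).

[3] G. Parisi and G. Toulouse, J. Physique Lett. **41**, 361 (1980); J. Vannimenus, G. Toulouse and G. Parisi, J. Physique **42**, 565 (1981).

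[4] A. Crisanti, T. Rizzo and T. Temesvári, cond-mat/0302538.

[5] R. Oppermann and D. Sherrington, Phys. Rev. Lett. **95**, 197203 (2005).

[6] S. Pankov, Phys. Rev. Lett. **96**, 197204 (2006).

[7] M. J. Schmidt and R. Oppermann, arXiv:0801.1756.

[8] A. Auffinger and W.-K. Chen, arXiv:1606.05335; W.-K. Chen, M. Handschy and G. Lerman, arXiv:1609.04368, Theorem 4; A. Auffinger, W.-K. Chen and Q. Zeng, arXiv:1703.06872, proof of Theorem 2.

[9] P. Lopatto, arXiv:2607.11756.

[10] H.-B. Chen, arXiv:2607.18032, Theorem 1.3 and Section 3.

[11] OpenAI, *Full support of the zero-temperature Sherrington-Kirkpatrick order parameter*, preprint (2026).

[12] J.-M. Lasry and P.-L. Lions, Jpn. J. Math. **2**, 229 (2007).

[13] R. A. Toupin, Arch. Rational Mech. Anal. **18**, 83 (1965).

[14] Y. Giga and R. V. Kohn, Comm. Pure Appl. Math. **38**, 297 (1985).

[15] J.-C. Mourrat, arXiv:2308.10715.
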